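\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Shock profiles with radiation pressure]
{Shock profiles for radiation hydrodynamics\\ with radiation pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euler equations of a polytropic gas, with $1<\gamma\le 5/3$, coupled with grey nonequilibrium diffusion of radiation. The pressure and the energy of the radiation are retained. The shock profiles of this system, computed by Lowrie and Edwards, are a standard test for numerical codes. Their computation presupposes that the local Mach number is monotone, and Ferguson, Morel and Lowrie have stated the validity of this assumption as an open problem.

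We first prove that every shock, of any amplitude, has an admissible profile, for arbitrary positive $C^1$ opacities. We then show that the answer to the problem depends on how the ratio $\sigma_a/\sigma_t$ of absorption to total opacity compares with $U^2/c^2$, where $U$ is a speed comparable to that of the shock. Above an explicit multiple of $U^2/c^2$, and under mild conditions on the opacity law, the profile is unique, it has at most one subshock, and its Mach number is strictly decreasing. Below a small multiple of $U^2/c^2$, with constant opacities, some shocks have no profile with monotone Mach number, and some have at least three profiles with the same end states.

The proofs rest on a reduction to a scalar balance law whose two branches are glued in a phase plane, an idea introduced by Lattanzio, Mascia and Serre for hyperbolic--elliptic systems.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

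In a very hot and optically thick gas, photons carry an appreciable share of the momentum and of the energy. Plane motions of such a gas are commonly described by the \emph{grey nonequilibrium diffusion model} \cite{BD04,LE08}
\begin{equation}\label{eq:rhd}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2+p+P)_x=0,\\
\bigl(\rho e+\tfrac12\rho u^2+3P\bigr)_t+\bigl(u(\rho e+\tfrac12\rho u^2+p+4P)+q\bigr)_x=0,\\
3P_t+(4uP+q)_x-uP_x=c\,\sigma_a(aT^4-3P),
\end{cases}
\qquad q=-\frac{c}{\sigma_t}P_x .
\end{equation}
Here $\rho,u,T$ are the density, velocity and temperature of the gas, $p=R\rho T$, $e=RT/(\gamma-1)$, and $P$ is the radiation pressure. The constants $R,a,c$ are positive, $c$ being the speed of light. We assume throughout that $1<\gamma\le5/3$, and that the absorption opacity $\sigma_a$ and the total opacity $\sigma_t$ are positive $C^1$ functions of $(\rho,T)$. Their difference accounts for scattering.

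Setting $q=0$ and $P=aT^4/3$ in the first three equations gives the Euler system of gas and radiation in equilibrium. We are interested in the internal structure that \eqref{eq:rhd} assigns to the shocks of this system. By Galilean invariance and reflection, it is enough to consider standing shocks crossed from left to right.

\begin{definition}\label{def:shock}
A {\sc shock wave} is a pair of positive states $(\rho_\pm,u_\pm,T_\pm,P_\pm)$, with $P_\pm=aT_\pm^4/3$ and $u_->u_+$, at which each of the fluxes
\[
\rho u,\qquad \rho u^2+p+P,\qquad u\bigl(\rho e+\tfrac12\rho u^2+p+4P\bigr)
\]
takes the same value.
\end{definition}

\begin{definition}\label{def:profile}
An {\sc admissible profile} of a shock wave is a stationary distributional solution of \eqref{eq:rhd} which tends to $(\rho_\pm,u_\pm,T_\pm,P_\pm)$ as $x\to\pm\infty$ and has the following properties: $P$ is positive and locally Lipschitz; $\rho,u,T$ have finite positive one-sided limits at every point; and $u(x-)>u(x+)$ at every discontinuity. The discontinuities are called {\sc subshocks}.
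\end{definition}

The \emph{local Mach number} is $M=u/\sqrt{\gamma RT}$. It refers to the sound speed of the gas alone. We shall see that $M_->1$, whereas $M_+$ can lie on either side of $1$.

Lowrie and Edwards \cite{LE08} computed profiles of \eqref{eq:rhd} by a semi-analytic procedure, and these are widely used to verify codes. The procedure takes $M$ as the independent variable, so it needs $M$ to be monotone. Ferguson, Morel and Lowrie \cite[Section~1]{FML17} state as an open problem whether this is true, and report that they found no violation for nonequilibrium diffusion. The use of a profile as a reference solution also calls for its existence and uniqueness. This leads to the following question.

\begin{quote}
{\sc Problem.} {\sl Does every shock wave have an admissible profile? Is the profile unique, and is its local Mach number monotone?}
\end{quote}

The rigorous results known to us concern the approximation in which radiation acts on the gas only through the heat flux $q$. One drops $P$ from the first three equations of \eqref{eq:rhd}, except inside $q$, and replaces the last one by the elliptic equation $q_x=c\sigma_a(aT^4-3P)$. The formal theory of this hyperbolic--elliptic system is in \cite{HB63,ZR67}. Profiles were constructed in \cite{ST92,KN99} for a scalar model, in \cite{LCG06} for weak shocks of gas dynamics, and in \cite{CGLL12} for strong ones. Lattanzio, Mascia and Serre \cite{LMS07,LMS08} treated weak shocks of general hyperbolic--elliptic systems. The most complete statement for gas dynamics is due to Mascia.

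\begin{theorem}\textbf{\cite{Mas13}}
In the hyperbolic--elliptic approximation with constant opacities, every Lax shock of the Euler equations has a profile. It is unique up to translations, it has at most one discontinuity, and its density and velocity are monotone.
\end{theorem}

The approximation fails for sufficiently strong shocks, since $P_+$ then exceeds $p_+$. For the complete system \eqref{eq:rhd}, small perturbations of constant states have been studied in \cite{LPV25}, but we know of no theorem on profiles of large amplitude. Our first result gives existence.

\begin{theorem}\label{theo:exist}
Every shock wave has an admissible profile. If $\sigma_a,\sigma_t$ are real analytic and $M_+\ne1$, it has one with finitely many subshocks.
\end{theorem}

The answer to the other two questions depends on the amount of absorption. Set
\[
U=u_-+\frac{p_-+P_-}{\rho_-u_-},\qquad
\lambda=\max\Bigl\{4,\frac{\gamma}{\gamma-1}\Bigr\},\qquad
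\e=\frac{\sigma_a}{\sigma_t},
\]
and let $\ell_\rho=\rho\,\partial_\rho\log\e$ and $\ell_T=T\,\partial_T\log\e$.

\begin{theorem}\label{theo:unique}
Given a shock wave, assume that
\begin{gather}
\e\ge\lambda^2\,U^2/c^2,\label{eq:size}\\
|\ell_\rho-2\ell_T|\le16,\qquad \ell_\rho+(\gamma-1)(\ell_T+3)\ge0\label{eq:law}
\end{gather}
whenever $\rho>\rho_-u_-/U$ and $RT<U^2/4$. Then the admissible profile is unique up to translations. Its Mach number is strictly decreasing, and $\rho$ and $P$ are strictly increasing. It has at most one subshock, and none if $M_+\ge1$.
\end{theorem}

\begin{remark}\label{rem:range}
Condition \eqref{eq:law} holds if $\e$ is constant. It also holds for Kramers absorption with Thomson scattering, that is $\sigma_a=c_1\rho^2T^{-7/2}$ and $\sigma_t=\sigma_a+c_2\rho$, since then $\ell_\rho=1-\e$ and $\ell_T=-\frac72(1-\e)$. If $\gamma\ge4/3$, then $\lambda=4$ and $U<2u_-$ (see Section~\ref{sec:reduction}). For such $\gamma$ and without scattering, the theorem therefore covers every opacity law and every shock with $u_-\le c/8$, whatever the values of $M_-$ and $P_-/p_-$.
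\end{remark}

Without \eqref{eq:size}, both monotonicity and uniqueness can fail.

\begin{theorem}\label{theo:counter}
Let $\gamma=5/3$ and let the opacities be constant.
\begin{itemize}
\item[(i)] There are shock waves such that, if $\e<\e_0U^2/c^2$, no admissible profile has a monotone Mach number.
\item[(ii)] Let $M_-\ge9$, and let $P_-/p_-$ be sufficiently small, depending on $M_-$. If $\e<\e_0U^2/c^2$, the shock wave has at least three admissible profiles, no two of which are translates of each other.
\end{itemize}
In both cases $\e_0>0$ depends only on $M_-$ and $P_-/p_-$, and $U/c$ can be arbitrarily small.
\end{theorem}

Thus \eqref{eq:size} is optimal up to the value of the constant. We do not discuss the stability of the profiles, nor the models with angular transport considered in \cite{FML17}.

The starting point of the proofs is the idea of \cite{LMS07}. The flux $q$ enters a single conservation law, so the others are algebraic constraints and the problem becomes scalar. One then works with an antiderivative $z$ of $-q$, and glues the two branches of the scalar flux in a phase plane. For \eqref{eq:rhd} the role of $z$ is played by the radiation pressure. It now enters the constraints too, but the flux still separates if the state is parametrized by the Mach number, which is the variable used in \cite{LE08}.

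The new difficulty is the work done by the radiation pressure. Because of it, the two branches need not be monotone, and a profile may have to cross the sonic line several times. For existence, we decide when to change branch by means of an exit set in the spirit of Wa\.zewski \cite{Waz47}, and we use the entropy flux as a Lyapunov function, as in \cite{God61}. For uniqueness, we find an invariant region which restores the monotone matching of \cite{LMS07}. The counterexamples are perturbations of the case $\sigma_a=0$, in which \eqref{eq:rhd} is the two-fluid model of cosmic-ray shocks. In that model, Drury and V\"olk \cite{DV81} discovered that one upstream state can be joined to three different downstream states (see also \cite{BK01}). Theorem~\ref{theo:counter}(ii) uses their mechanism, and shows that weak absorption yields three profiles with the \emph{same} downstream state.

Sections~\ref{sec:ex}--\ref{sec:scatt} deal with the scalar problem: existence is proved in Section~\ref{sec:ex}, uniqueness and monotonicity in Section~\ref{sec:mono}, and the counterexamples are built in Section~\ref{sec:scatt}. Section~\ref{sec:reduction} contains the reduction and the proofs of the three theorems.

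\section{Existence of the profile in the scalar case}\label{sec:ex}

The unknown of the scalar problem is a point $Z=(\mu,z)$ of $\Omega=(0,1)^2$. We set $n=1/(\gamma-1)\ge3/2$, $\nu=2n+1$, and
\[
r=1-z,\qquad \tau=\mu(1-\mu),\qquad v=\mu r,\qquad p=(1-\mu)r,\qquad T=pv=r^2\tau .
\]
Until Section~\ref{sec:reduction}, the symbols $v,p,z,T$ stand for dimensionless velocity, gas pressure, radiation pressure and temperature. They satisfy $v+p+z=1$. The Mach number is an increasing function of $\mu$, given by
\[
M^2=\frac{v}{\gamma p}=\frac{\mu}{\gamma(1-\mu)} .
\]
The scalar flux is
\[
f(\mu)=\tfrac12(\mu+\nu\tau)=f_*-\tfrac\nu2(\mu-\mu_*)^2,\qquad \mu_*=\frac\gamma{\gamma+1},\quad f_*=f(\mu_*).
\]
A state is \emph{supersonic}, \emph{sonic} or \emph{subsonic} according as $\mu>\mu_*$, $\mu=\mu_*$ or $\mu<\mu_*$. The reflection $J(\mu,z)=(2\mu_*-\mu,z)$ preserves $f$ and maps supersonic states to subsonic ones.

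Given positive constants $b,E$ and positive functions $\alpha,k\in C^1(\Omega)$, let
\begin{gather*}
Y=r^2f(\mu)=\tfrac12v^2+(n+1)pv,\\
G=Y+4vz-E,\qquad H=z-bT^4,\qquad W=\nu r\tau\,G+kH .
\end{gather*}
We consider the system
\begin{equation}\label{eq:scalar}
z'=\alpha G,\qquad r^2\bigl(f(\mu)\bigr)'=\alpha W .
\end{equation}
Given the first equation, the second one is equivalent to
\begin{equation}\label{eq:Y}
Y'+vz'=\alpha kH .
\end{equation}
The \emph{equilibria} are the common zeros of $G$ and $H$. We assume that two equilibria $Z_\pm$ are given, with $v_+<v_-$. For later use we record that, with $\beta=bT^4$,
\begin{equation}\label{eq:der}
\begin{aligned}
G_\mu&=r^2f'(\mu)+4rz,&\qquad G_z&=\mu(3r-4z)-\nu r\tau,\\
H_\mu&=4\beta(2\mu-1)/\tau,& H_z&=1+8\beta/r .
\end{aligned}
\end{equation}
In particular, $G_\mu>0$ for $\mu\le\mu_*$.

\begin{definition}\label{def:adm}
An {\sc admissible solution} is a map $x\mapsto(\mu,z)$, with values locally in compact subsets of $\Omega$, such that $z$ and $f(\mu)$ are locally Lipschitz, \eqref{eq:scalar} holds almost everywhere, and $\sgn(\mu-\mu_*)$ is nonincreasing on every interval on which $f(\mu)<f_*$. A {\sc connection} is an admissible solution on $\R$ which tends to $Z_\pm$ at $\pm\infty$.
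\end{definition}

Away from the sonic line, an admissible solution follows the orbits of a $C^1$ vector field, and it may jump from a supersonic state $Z$ to $JZ$. At a sonic point $\mu$ is continuous, so $f(\mu)$ is differentiable there. Since $f(\mu)$ is also maximal there,
\begin{equation}\label{eq:sonic}
W=0\quad\text{at every interior sonic point of an admissible solution.}
\end{equation}

We write $G[v,z]$ and $H[v,z]$ when $(v,z)$ are used as independent variables. For fixed $v\in(0,1)$, the function $H[v,\cdot]$ is increasing and has exactly one zero $h(v)\in(0,1-v)$. Let
\[
g(v)=G[v,h(v)],\qquad \chi=p+\frac{(p+4z)^2}{np+12z}.
\]

\begin{lemma}\label{lem:eq}
\begin{itemize}
\item[(i)] The function $g$ is positive in $(v_+,v_-)$ and negative outside $[v_+,v_-]$. In particular, $Z_\pm$ are the only equilibria.
\item[(ii)] We have $v_->\chi(Z_-)>\gamma p_-$ and $z_-<z_+$. The state $Z_-$ is a supersonic saddle, and $Z_+$ is a saddle if it is subsonic.
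\item[(iii)] Let $z\le z_-$ and $\mu\le\mu_*$. If $\mu=\mu_*$, or if $G\ge0$, then $H<0$.
\end{itemize}
\end{lemma}

\begin{proof}
In the variables $(v,z)$, on the curve $H=0$,
\[
\partial_vG=n(p-v)+p+4z,\quad \partial_zG=(3-n)v,\quad
\partial_vH=\frac{4z(v-p)}{pv},\quad \partial_zH=1+\frac{4z}p .
\]
Hence $g'$ has the sign of
\[
\Delta:=\partial_vG\,\partial_zH-\partial_zG\,\partial_vH=\frac{np+12z}{p}\,(\chi-v).
\]
Put $t=(p+4z)/(np+12z)\in(0,1)$. At a point of the curve where $\chi=v$, we have $v-p=t(p+4z)$. The derivatives of $z$ and $p$ along the curve are then $-4zt/v$ and $-p(1+t)/v$, so that
\[
-v\frac{d}{dv}(\chi-v)=v+p(1+t)(1+2t-nt^2)+4zt(8t-12t^2).
\]
The negative terms on the right are controlled by
\[
(1+t)npt^2+48zt^3\le(1+3t)t^2(np+12z)=v-p+3t^2(p+4z).
\]
The right-hand side is therefore at least $p(2+3t-t^2)+20zt^2>0$. It follows that $g'$ vanishes at most once, passing from positive to negative values. By Rolle's theorem it does so in $(v_+,v_-)$. This proves (i), and also $\Delta(Z_-)<0<\Delta(Z_+)$.

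Thus $v_->\chi(Z_-)$. Moreover
\[
\chi-\gamma p=\frac{(8n-12)pz+16nz^2}{n(np+12z)}>0,
\]
so $Z_-$ is supersonic. At a nonsonic equilibrium, the linearization of \eqref{eq:scalar} has determinant $-\alpha^2k\Delta/(rf'(\mu))$, which gives the statements on saddles. Next, $H[\cdot,z_-]$ vanishes at $p_-$ and $v_-$ and is negative in between, while
\[
g(p_-)=G[p_-,z_-]=\tfrac12(p_-^2-v_-^2)+4z_-(p_--v_-)<0 .
\]
By (i), $p_-<v_+<v_-$. Hence $H[v_+,z_-]<0$, that is $z_-<z_+$.

Finally, let $z\le z_-$. By \eqref{eq:der}, $H(\mu_*,z)\le H(\mu_*,z_-)<H(Z_-)=0$. The set where $H[\cdot,z]<0$ is an interval containing both $v_+$ and the sonic value of $v$. Let $v_1$ be its left endpoint. A subsonic state with $H\ge0$ has $v\le v_1$, and then $G\le G[v_1,z]=g(v_1)<0$. This proves (iii).
\end{proof}

The radiation temperature, the entropy of the gas and the total entropy flux are
\[
\theta=(z/b)^{1/4},\qquad S=n\log T+\log v,\qquad \Sigma=S-\frac{Y-E}\theta .
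\]
Since $H$ has the sign of $\theta-T$, the function
\[
\cD=\alpha kH\Bigl(\frac1T-\frac1\theta\Bigr)+\frac{\alpha G^2}{4z\theta}
\]
is positive except at $Z_\pm$. We call an admissible solution \emph{piecewise smooth} if it is made of finitely many arcs, each of which is constant or, in its interior, continuous and nonsonic.

\begin{lemma}\label{lem:entropy}
\begin{itemize}
\item[(i)] If $Z$ is supersonic, then $S(JZ)>S(Z)$. Along a piecewise smooth solution, $TS'=\alpha kH$ on each arc, and
\begin{equation}\label{eq:entropy}
\Sigma(Z(x_2))-\Sigma(Z(x_1))\ge\int_{x_1}^{x_2}\cD\,dx\qquad\text{for }x_1<x_2 .
\end{equation}
\item[(ii)] If $\mu\ge\mu_*$, then $\Sigma(\mu,z_-)\le\Sigma(Z_-)$.
\item[(iii)] If an admissible solution on a half-line stays in a compact subset of $\Omega$, and $\cD$ is integrable along it, then it tends to $Z_-$ or to $Z_+$.
\end{itemize}
\end{lemma}

\begin{proof}
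For $Z=(\mu_*+d,z)$ with $d>0$, the convexity of $\artanh$ on $[0,1)$ gives
\[
S(JZ)-S(Z)=2n\bigl(\artanh(\gamma d/\mu_*)-\gamma\artanh(d/\mu_*)\bigr)>0 .
\]
The jump of $\Sigma$ is the same, because $Y$ and $z$ do not jump. The rest of (i) follows from \eqref{eq:scalar}, \eqref{eq:Y} and the identities
\begin{equation}\label{eq:gibbs}
T\,dS=dY+v\,dz,\qquad d\Sigma=\Bigl(1-\frac T\theta\Bigr)dS+\frac{G}{4z\theta}\,dz .
\end{equation}
On the segment $z=z_-$, $\mu\ge\mu_*$, both $S$ and $T$ decrease with $\mu$, and $T=\theta$ at $Z_-$. So (ii) follows from \eqref{eq:gibbs} too.

For (iii), let $d(x)$ be the distance from $(z,f(\mu))$ to the pair of points $(z_\pm,f(\mu_\pm))$. This function is Lipschitz, and $\cD$ is bounded away from zero on each set $\{d\ge\eta\}$, $\eta>0$. Hence $d\to0$, and $(z,f(\mu))$ converges. If $f(\mu)\to f_*$, then $\mu\to\mu_*$. Otherwise $\sgn(\mu-\mu_*)$ is eventually monotone, and $\mu$ converges again. The limit state must be a zero of $\cD$.
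\end{proof}

We now introduce the set that tells us when to jump. Let $\cO$ be the set of subsonic states whose forward orbit enters $\{z<z_-\}$ while it is still subsonic. This set is open. It contains $JZ_-$, because $G(JZ_-)<G(Z_-)=0$. Closures and boundaries are taken in $\Omega$.

\begin{lemma}\label{lem:exit}
\begin{itemize}
\item[(i)] The forward orbit of a subsonic point of $\partial\cO\cap\{z>z_-\}$ remains in $\partial\cO\cap\{z>z_-\}$ as long as it is subsonic.
\item[(ii)] A sonic state with $z>z_-$ and $W>0$ does not belong to $\overline\cO$.
\end{itemize}
\end{lemma}

\begin{proof}
The orbit in (i) starts outside $\cO$. So it remains outside $\cO$, and $z\ge z_-$ along it. If $z=z_-$ at some point, then $G=0$ there, and $H<0$ by Lemma~\ref{lem:eq}(iii). Hence $\mu'<0$ and $z''=\alpha G_\mu\mu'<0$, which is impossible at a minimum. Thus $z>z_-$. An orbit starting in $\cO$ stays in $\cO$ while $z>z_-$, so continuous dependence shows that our orbit stays in $\overline\cO$.

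Near a state as in (ii), $(f(\mu))'$ has a positive lower bound and $z'$ is bounded. All subsonic orbits starting close to it therefore reach the sonic line within $\{z>z_-\}$.
\end{proof}

For the next two statements we assume that
\begin{equation}\label{eq:generic}
\text{the zeros of }W(\mu_*,\cdot)\text{ in }(0,1)\text{ are isolated.}
\end{equation}
This assumption will be removed by approximation.

\begin{lemma}\label{lem:cross}
Assume \eqref{eq:generic}. Let $Q\in\overline\cO$ be sonic, with $z(Q)>z_-$, $W(Q)=0$ and $G(Q)\ne0$. Then there is a continuous admissible solution on an interval $[0,x_1]$, starting at $Q$, contained in $\{z>z_-\}$ and nonsonic for $x>0$, such that either $Z(x_1)$ is subsonic and belongs to $\partial\cO$, or $Z(x_1)$ is supersonic and $JZ(x_1)\in\cO$.
\end{lemma}

\begin{proof}
We use the coordinates $s=(z-z(Q))\sgn G(Q)$ and $\phi=f_*-f(\mu)$, in which $Z$ and $JZ$ are the same point. Near $Q$, subsonic and supersonic arcs are the positive solutions of
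\[
\frac{d\phi}{ds}=F_{\rm sub}(s,\phi)\qquad\text{and}\qquad \frac{d\phi}{ds}=F_{\rm sup}(s,\phi).
\]
The right-hand sides are the values of $-W/(r^2|G|)$ at $\mu=\mu_*-\sqrt{2\phi/\nu}$ and at $\mu=\mu_*+\sqrt{2\phi/\nu}$, respectively. The variable $x$ is recovered from $dx=ds/(\alpha|G|)$.

Both functions are continuous, and they have a common value $\omega(s)$ at $\phi=0$, with $\omega(0)=0$. Choose $s_0>0$ such that $\omega\ne0$ on $(0,s_0]$, and such that $G\ne0$, $z>z_-$ and $|F_{\rm sub}|,|F_{\rm sup}|\le1$ in the box $|s|\le s_0$, $0\le\phi\le3s_0$. We make two observations.
\begin{itemize}
\item[(a)] A nonnegative solution of either equation on $[\sigma,s_0]$, $\sigma\ge0$, is positive on $(\sigma,s_0)$. Indeed, an interior zero would be a minimum with derivative $\omega\ne0$.
\item[(b)] From each point $(\sigma,\phi_0)\in\overline\cO$ with $0\le\phi_0\le\sigma<s_0$ starts a solution of the subsonic equation on $[\sigma,s_0]$ whose graph lies in $\overline\cO$. Indeed, the orbits of nearby points of $\cO$ cannot touch $\phi=0$ inside the box. They reach $s=s_0$ and remain in $\cO$, and Ascoli's theorem applies.
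\end{itemize}
Applied at $Q$, these observations show that the segment $I_\sigma=\{s=\sigma,\ 0<\phi\le\sigma\}$ meets $\overline\cO$ for each $\sigma\in(0,s_0)$.

Suppose first that each $I_\sigma$ also contains a point outside $\cO$. Then it contains a point of $\partial\cO$. The solution given by (b) from that point is positive by (a), so it lies on $\partial\cO$ by Lemma~\ref{lem:exit}(i). As $\sigma\to0$, a subsequence of these solutions converges to a solution which starts at $Q$ and lies on $\partial\cO$. It is positive on $(0,s_0)$ by (a), and we obtain the first alternative.

Suppose instead that $I_\sigma\subset\cO$ for some $\sigma$. Then $(\sigma,0)\in\overline\cO$, so $\omega>0$ on $(0,s_0]$ by Lemma~\ref{lem:exit}(ii). Extend $F_{\rm sup}$ by $\omega(s)$ for $\phi<0$. Peano's theorem gives a solution of the supersonic equation on $[0,s_0]$ with $\phi(0)=0$ and $|\phi(s)|\le s$. It increases wherever it is negative, so it is nonnegative, and it is positive on $(0,s_0)$ by (a). It therefore meets $I_\sigma$, which gives the second alternative.
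\end{proof}

Let us call a state $Z$ \emph{good} if $z>z_-$, if $\Sigma(Z)>\Sigma(Z_-)$, and if either $Z$ is supersonic with $JZ\in\cO$, or $Z$ is subsonic with $Z\in\partial\cO$.

\begin{proposition}\label{prop:cont}
Assume \eqref{eq:generic}. From every good state starts a piecewise smooth admissible solution on $[0,+\infty)$ which remains in $\{z>z_-\}$ and tends to $Z_+$.
\end{proposition}

\begin{proof}
We use three rules. From a good supersonic state, follow the orbit, and jump at the first point where $JZ\in\partial\cO$. From a good subsonic state, follow the orbit. At a sonic state, use Lemma~\ref{lem:cross} to reach a new good state.

By \eqref{eq:entropy}, the inequality $\Sigma>\Sigma(Z_-)$ persists. So does $z>z_-$: on subsonic arcs by Lemma~\ref{lem:exit}(i), and at supersonic and sonic points by Lemma~\ref{lem:entropy}(ii). The entropy $S$ decreases only where $H<0$. At such points $v>T>\theta>T_-$, so that $S>(n+1)\log T_-$. The solution thus remains in
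\begin{equation}\label{eq:K}
K=\{z\ge z_-,\ S\ge S_0\},\qquad S_0=\min\{S(Z(0)),\,(n+1)\log T_-\}.
\end{equation}
This set is compact in $\Omega$, because $S=n\log p+(n+1)\log v$ and $p,v<1$.

Consequently, an arc produced by one of the first two rules either is defined up to $+\infty$, or ends with a jump to a good state, or tends at a finite $x$ to a sonic state $Q\in\overline\cO$. In the last case $W(Q)\ge0$, because $f(\mu)$ reaches its maximum. Hence $W(Q)=0$ by Lemma~\ref{lem:exit}(ii). If $G(Q)=0$, then $Q=Z_+$, and we continue with the constant solution. Otherwise Lemma~\ref{lem:cross} applies.

By \eqref{eq:generic}, $K$ contains finitely many sonic zeros of $W$. None of them can be visited twice, because $\Sigma$ increases strictly on nonconstant arcs. Between two visits there is at most one jump. The construction therefore ends after finitely many steps with an arc defined up to $+\infty$. By \eqref{eq:entropy} and Lemma~\ref{lem:entropy}(iii), this arc tends to an equilibrium, which is $Z_+$ since $\Sigma$ is nondecreasing.
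\end{proof}

\begin{theorem}\label{theo:scalarex}
There exists a connection. Under \eqref{eq:generic}, there exists a piecewise smooth one.
\end{theorem}

\begin{proof}
If $(1,0)$ is an eigenvector of the linearization at $Z_-$, then $G_\mu=0$ there, and the eigenvalue is $\alpha kH_\mu/(r^2f'(\mu))<0$. The unstable eigenvector therefore has a nonzero $z$--component, and one branch of the unstable manifold enters $\{z>z_-\}$. Its points close to $Z_-$ are good, because $JZ_-\in\cO$. Under \eqref{eq:generic}, Proposition~\ref{prop:cont} gives a piecewise smooth connection. Since $S(Z_-)>(n+1)\log T_-$, it lies in the set \eqref{eq:K} with $S_0=(n+1)\log T_-$, which does not depend on $k$.

For the general case, replace $k$ by $\kappa k$, where $\kappa$ is a constant. On the sonic line, $G$ and $H$ are analytic in $z$, and $H$ has a single zero $z_0$, which is simple. The new function $W$ equals $kH(\kappa-\psi)$ on this line, where $\psi=-\nu r\tau G/(kH)$. If $G(\mu_*,z_0)\ne0$, then $W\ne0$ near $z_0$. Otherwise $\psi$ extends as a $C^1$ function across $z_0$. In both cases \eqref{eq:generic} holds whenever $\kappa$ is a regular value of $\psi$.

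By Sard's theorem, there are regular values $\kappa_j\to1$. Let $(\mu_j,z_j)$ be corresponding connections in $K$, translated so that $z_j(0)=(z_-+z_+)/2$. Their existence shows that $\Sigma(Z_+)>\Sigma(Z_-)$. The functions $z_j$ and $f(\mu_j)$ are uniformly Lipschitz, so a subsequence converges locally uniformly.

Where the limit of $f(\mu_j)$ is $f_*$, we have $\mu_j\to\mu_*$. On a compact interval where the limit is below $f_*$, the function $\sgn(\mu_j-\mu_*)$ is nonincreasing for large $j$. By Helly's theorem and a diagonal argument, a further subsequence converges at every point. By dominated convergence, the limit is an admissible solution which satisfies \eqref{eq:entropy}. By Lemma~\ref{lem:entropy}(iii), it tends to equilibria at both ends. Since $z(0)\ne z_\pm$, the integral of $\cD$ is positive. So the limit is $Z_-$ at $-\infty$ and $Z_+$ at $+\infty$.
\end{proof}

\section{Uniqueness and monotonicity of the profile in the absorbing case}\label{sec:mono}

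Recall that $\lambda=\max\{4,n+1\}$. In this section we assume that
\begin{equation}\label{eq:hypk}
k\ge3\lambda^2,\quad |r\,\partial_z\log k|\le16\quad\text{in }\Omega,\qquad
\mu_*\,\partial_\mu\log k\le3(\gamma-1)\quad\text{at }\mu=\mu_* .
\end{equation}
The signs of $z'$ and $(f(\mu))'$ are those of $G$ and $W$. The supersonic region $\{G>0,\ W>0\}$ need not be invariant, because the term $4rz$ in \eqref{eq:der} can make $G_\mu$ positive. We shall use the smaller region $\{\Phi>0,\ W>0\}$, where
\begin{equation}\label{eq:Phi}
\Phi=G-\lambda vH,\qquad\text{so that}\qquad G=\frac{k\Phi+\lambda vW}{k+\lambda\nu vr\tau}.
\end{equation}
The necessary inequalities are collected in two lemmas.

\begin{lemma}\label{lem:W}
At every state where $W=0$ we have $W_z>0$. If this state is sonic and $G\ge0$, we also have $W_\mu>0$.
\end{lemma}

\begin{proof}
Since $\lambda\ge4$,
\[
0<Y+4vz\le\tfrac12v^2+\lambda v(1-v)\le\frac{\lambda^2}{2(2\lambda-1)}\le\frac{2\lambda}7 .
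\]
As $E$ is a value of $Y+4vz$, we get $|G|\le2\lambda/7$. Moreover $\nu\tau<\lambda/2$, and \eqref{eq:der} gives $rG_z\ge-1-\nu/4\ge-3\lambda/4$. Where $W=0$ we have $kH=-\nu r\tau G$, and therefore
\[
W_z=kH_z+\nu\tau\bigl(rG_z-(1+r\,\partial_z\log k)G\bigr)
\ge3\lambda^2-\frac{\lambda^2}2\Bigl(\frac34+\frac{34}7\Bigr)>0 .
\]
On the sonic line, $G_\mu>0$, $\mu_*H_\mu=4(\gamma-1)\beta$ and $\mu_*\partial_\mu\log(\tau/k)\ge-4(\gamma-1)$. If $W=0$ and $G\ge0$, then $H\le0$, and
\[
\frac{W_\mu}k=H_\mu+\frac{\nu r\tau}kG_\mu-H\,\partial_\mu\log\frac\tau k
>\frac{4(\gamma-1)}{\mu_*}(\beta+H)=\frac{4(\gamma-1)z}{\mu_*}.\qedhere
\]
\end{proof}

Along supersonic orbits, \eqref{eq:scalar} gives
\begin{equation}\label{eq:WPhi}
W'=\alpha\Bigl(W_z\,G+\frac{W_\mu}{r^2f'(\mu)}\,W\Bigr),\qquad
\Phi'=\alpha\Bigl(\Psi\,G-\frac{\Lambda k}{\lambda v}\,\Phi\Bigr),
\end{equation}
where
\[
\Lambda=\frac{\Phi_\mu}{r^2f'(\mu)},\qquad \Psi=\Phi_z+\Lambda\Bigl(\nu r\tau+\frac k{\lambda v}\Bigr).
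\]
The first identity in \eqref{eq:WPhi} holds along subsonic orbits as well.

\begin{lemma}\label{lem:Phi}
\begin{itemize}
\item[(i)] If $\mu\ge\mu_*$ and $H\ge0$, then $\Phi_\mu<r^2f'(\mu)\le0$. If moreover $\mu>\mu_*$, then $\Psi>0$.
\item[(ii)] If $Z$ is supersonic and $H(JZ)\ge0$, then $\Phi(JZ)\ge\Phi(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:der} and $z=H+\beta$,
\[
\Phi_\mu=r^2f'(\mu)-(\lambda-4)rH-4r\beta\Bigl(\lambda\,\frac{2\mu-1}{1-\mu}-1\Bigr).
\]
For $\mu\ge\mu_*$, the last bracket is at least $\lambda(\gamma-1)-1>0$. This proves the first claim, and shows that $\Lambda>1$ if $\mu>\mu_*$. Next,
\[
\Phi_z+\nu r\tau=\mu\bigl(3r-4z+\lambda H-\lambda r-8\lambda\beta\bigr).
\]
Using $H\ge0$, $\beta\le z$ and $rz\le1/4$, we obtain
\[
v\Psi>\frac k\lambda-\mu^2\bigl((\lambda-3)r^2+(8\lambda+4)rz\bigr)\ge3\lambda-(3\lambda-2)>0 .
\]

For (ii), denote the values at $Z$ and $JZ$ by the subscripts $1$ and $2$, and put $t=v_2/v_1<1$. Since $S_2>S_1$, we have
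\[
\beta_1/\beta_2\le t^{4/n}\le t^{4/\lambda}\le1-\frac4\lambda(1-t).
\]
Write $\Phi=Y-E-(\lambda-4)vz+\lambda v\beta$. As $z\ge\beta_2$,
\[
\Phi_2-\Phi_1\ge v_1\beta_2\Bigl((\lambda-4)(1-t)+\lambda t-\lambda\frac{\beta_1}{\beta_2}\Bigr)\ge0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:upstream}
One branch $\cU$ of the unstable manifold of $Z_-$ satisfies $W,\Phi,G>0$ as long as it is supersonic, and it does not reach $Z_+$ at a finite $x$. Every connection follows $\cU$ up to its first jump or sonic point.
\end{proposition}

\begin{proof}
Since $\Delta(Z_-)\ne0$, the functions $(W,\Phi)$ are $C^1$ coordinates near $Z_-$. By \eqref{eq:Phi}, \eqref{eq:WPhi} and the two lemmas, the linearization in these coordinates has positive off-diagonal entries. The eigenvector of its larger eigenvalue can then be chosen with positive components. Hence, near $Z_-$, we have $W,\Phi,G>0$ on one branch $\cU$, and $W,\Phi,G<0$ on the other.

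Consider a first supersonic point of $\cU$ at which $W$ or $\Phi$ vanishes. They do not both vanish, since the point is not an equilibrium. So $G>0$ there. If $W=0$, then $W'=\alpha W_zG>0$. If $\Phi=0$, then $H>0$ and $\Phi'=\alpha\Psi G>0$. Both are impossible at a first zero. Thus $z$ increases and $\mu$ decreases along $\cU$.

If $\cU$ tends to $Z_+$, then $\Phi_\mu(Z_+)<0$ by Lemma~\ref{lem:Phi}(i). The inequality $\Phi>0$ gives $0<\mu-\mu_+\le C(z_+-z)$ near $Z_+$. Hence $z'\le C'(z_+-z)$, and $Z_+$ is not reached at a finite $x$.

Up to its first jump or sonic point, a connection follows $\cU$, or follows the other branch, or rests at $Z_-$. We exclude the last two cases.

We claim that $G$ and $W$ remain negative on the other branch. While they do, $\mu$ increases and $z$ decreases, so the orbit is supersonic, with $z<z_-$ and $v>v_-$. At a first point where $W=0>G$ we would have $W'<0$, which is impossible. At a first point where $G=0>W$ we would have $H<0$, that is $z<h(v)$. Recall that $\partial_zG[v,z]=(3-n)v$. If $n\le3$, this gives $0=G[v,z]\le g(v)<0$. If $n>3$, it gives $G[v_-,z]>0$. Since $G[\cdot,z]$ is concave, we then get $G_\mu<0$, and $G'=G_\mu\mu'<0$, which is impossible too. The claim follows.

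In both cases, then, the connection has to jump. Since $G$ decreases at a jump, it arrives at a subsonic state with $G<0$ and $z\le z_-$. Consider a first later point which is sonic or has $G=0$. There $z<z_-$ and $G\le0$, so Lemma~\ref{lem:eq}(iii) gives $H<0$, and hence $W<0$. By \eqref{eq:sonic} the point is not sonic. But then $G=0$ and $G'=G_\mu\mu'<0$, which is impossible. So $z$ decreases forever, contradicting $z_+>z_-$.
\end{proof}

\begin{theorem}\label{theo:scalarun}
Under \eqref{eq:hypk}, the connection is unique up to translations. Along it, $z$ is strictly increasing and $\mu$ is strictly decreasing. It has at most one jump, and none if $\mu_+\ge\mu_*$.
\end{theorem}

\begin{proof}
Take a connection, and let $x_0\le+\infty$ be its first jump or sonic point. If $x_0=+\infty$, the connection is $\cU$, and $\mu_+\ge\mu_*$. Assume from now on that $x_0$ is finite.

\emph{Step 1. The solution is subsonic just after $x_0$, and at $Z(x_0+)$ either $H<0$ or $G>0$.}
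If there is a jump at $x_0$ and $H\ge0$ after it, then $G\ge\Phi>0$ by Lemma~\ref{lem:Phi}(ii).

If $Q=Z(x_0)$ is sonic, then $W(Q)=0$, $G(Q)\ge0$ and $Q\ne Z_+$. Hence $G(Q)>0$, and $z$ increases near $x_0$. By Lemma~\ref{lem:W}, $W>0$ at the states near $Q$ with $\mu\ge\mu_*$ and $z>z(Q)$. By \eqref{eq:sonic}, there are no sonic points just after $x_0$. If the solution were supersonic at such a point $x$, it would be supersonic on $(x_0,x]$, and $f(\mu)$ would increase above $f_*$. So it is subsonic.

\emph{Step 2. On the maximal subsonic interval $(x_0,x_1)$ we have $GW<0$.}
By Step 1, the solution is not an equilibrium on this interval. Where $G=0$, the derivative $G'$ has the sign of $W$, because $G_\mu>0$ and $f'(\mu)>0$. Where $W=0$, the derivative $W'$ has the sign of $G$, by Lemma~\ref{lem:W}. Hence, if $GW\ge0$ at one point, then $GW>0$ from there up to $x_1$. In that case $\mu$ and $z$ both increase or both decrease.

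If the limit at $x_1$ is subsonic, then $x_1=+\infty$ and the limit is the saddle $Z_+$. In the coordinates $(\mu,z)$, the linearization at $Z_+$ has the positive off-diagonal entries $\alpha W_z/(r^2f'(\mu))$ and $\alpha G_\mu$. The components of its stable eigenvector therefore have opposite signs, and we have a contradiction.

If the limit at $x_1$ is sonic, then $\mu$ and $z$ increase, so $G,W>0$ near $x_1$. The limit state has $G\ge0$. It also has $W=0$, either by \eqref{eq:sonic} or because it is $Z_+$. By Lemma~\ref{lem:W}, $W_\mu$ and $W_z$ are positive there. So $W<0$ just before $x_1$, which is again a contradiction.

\emph{Step 3. Conclusion.}
If $G<0<W$ on $(x_0,x_1)$, then $G\le0\le H$ at $Z(x_0+)$, against Step 1. Thus $W<0<G$, so that $z$ increases and $\mu$ decreases. It follows that $x_1=+\infty$ and $\mu_+<\mu_*$. This proves all the assertions except uniqueness for $\mu_+<\mu_*$.

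In that case, every connection follows $\cU$ up to a level $z=z_0$, and then the branch of the stable manifold of $Z_+$ which arrives from $z<z_+$. On the first part $f(\mu)$ is a strictly increasing function $\varphi_-(z)$, on the second part it is a strictly decreasing function $\varphi_+(z)$, and $\varphi_-(z_0)=\varphi_+(z_0)$. Two connections with levels $z_0<\tilde z_0$ would give
\[
\varphi_-(z_0)=\varphi_+(z_0)>\varphi_+(\tilde z_0)=\varphi_-(\tilde z_0)>\varphi_-(z_0).
\]
So the level is unique, and it determines the connection up to translations.
\end{proof}

\begin{remark}
Two explicit criteria follow. If $\mu_+<\mu_*$ and $W(\mu_*,z_+)\le0$, the connection has a jump. Indeed, by Lemma~\ref{lem:W}, a sonic zero of $W$ at a level $z_0<z_+$ would force $W(\mu_*,z_+)>0$. If $\mu_+<1/2$, that is $\gamma M_+^2<1$, then $T=r^2\tau$ exceeds $T_+$ for large $x$. This overshoot is the Zel'dovich spike. The disappearance of the jump at large radiation pressure was predicted in \cite{Bel59} for the equilibrium diffusion model.
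\end{remark}

\section{The scattering dominated case}\label{sec:scatt}

In this section $\gamma=5/3$, and $\alpha$ and $k$ are constants. After rescaling $x$, we take $\alpha=1$. We prescribe $Z_-$, and define $b$ and $E$ by $H(Z_-)=G(Z_-)=0$.

Away from the sonic line, $(z,S)$ are local coordinates, and \eqref{eq:scalar} reads
\[
z'=G,\qquad S'=kH/T .
\]
For $k=0$, the orbits lie on the adiabats $pv^{5/3}={\rm const}$. Along an adiabat,
\begin{equation}\label{eq:adiabat}
\frac{dz}{dv}=M^{-2}-1,\qquad \frac{dY}{dz}=-v,\qquad M^2v^{-8/3}={\rm const}.
\end{equation}
Let $\mathcal A$ be a compact supersonic arc $v_1\le v\le v_-$ of the adiabat through $Z_-$. Assume that
\begin{equation}\label{eq:arc}
G>0\ \text{ on }\mathcal A\setminus\{Z_-\},\qquad \frac{dG}{dz}>0\ \text{ along }\mathcal A\text{ at }Z_- .
\end{equation}
For $k=0$, the eigenvalues at $Z_-$ are then $0$ and $dG/dz>0$, and $\mathcal A$ is part of the strong unstable manifold. The strong unstable manifold associated with a simple, positive and dominant eigenvalue depends continuously on parameters, in the $C^1$ topology on compact arcs \cite{HPS77}. Therefore, for small $k>0$, one branch $\cU_k$ of the unstable manifold of the saddle $Z_-$ begins with an arc $C^1$--close to $\mathcal A$. On the other branch, $M>M_-$ near $Z_-$.

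\begin{proposition}\label{prop:nonmono}
Let $(v_-,p_-,z_-)=(\frac57,\eta,\frac27-\eta)$, with $\eta>0$ small. Then there is a second equilibrium $Z_+$ with $v_+<v_-$. For all sufficiently small $k>0$, no connection has a monotone Mach number.
\end{proposition}

\begin{proof}
On the curve $H=0$ we have $T=T_-(z/z_-)^{1/4}=O(\eta)$. Hence $p=O(\eta)$ on this curve, locally uniformly in $v\in(0,1)$. As $\eta\to0$, the function $g$ therefore tends to
\[
g_0(v)=\tfrac12v^2+4v(1-v)-\tfrac{15}{14}=-\tfrac72\bigl(v-\tfrac37\bigr)\bigl(v-\tfrac57\bigr).
\]
So there is an equilibrium $Z_+$ with $v_+\to3/7$ and $z_+\to4/7$. Since $M^2=v^2/(\gamma T)$,
\[
M_+\to+\infty,\qquad M_+^2/M_-^2\to(3/5)^2\,2^{-1/4}.
\]
Because $(3/5)^{2/3}<2^{-1/4}$, we can fix $v_1\in(3/7,5/7)$ such that
\[
(v_1/v_-)^{8/3}<(3/5)^2\,2^{-1/4}.
\]
For small $\eta$, the corresponding arc $\mathcal A$ is supersonic, and $M<M_+$ at its endpoint $v=v_1$, by \eqref{eq:adiabat}. Along $\mathcal A$, the function $G$ vanishes at $v_-$ and tends to $g_0$ in $C^1$. So \eqref{eq:arc} holds.

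Fix such an $\eta$, with $M_+>1$, and let $k$ be small. A connection with monotone Mach number would satisfy $1<M_+\le M\le M_-$. It would then have no jumps and no sonic points, so it would be a whole branch of the unstable manifold of $Z_-$. This is impossible, since $M<M_+$ somewhere on $\cU_k$, and $M>M_-$ somewhere on the other branch.
\end{proof}

\begin{proposition}\label{prop:three}
Fix $M_-\ge9$, and let $z_->0$ be small. Then there is a second equilibrium $Z_+$ with $v_+<v_-$. For all sufficiently small $k>0$, there are at least three connections, no two of which are translates of each other.
\end{proposition}

\begin{proof}
As $z_-\to0$, we have $\chi(Z_-)/v_-\to M_-^{-2}<1$. So $g'(v_-)<0$ for small $z_-$. Since $g(v)\to-E$ as $v\to0$, the equilibrium $Z_+$ exists.

Let $\mathcal A$ be the arc $v_-/2\le v\le v_-$. It is supersonic, because $M^2\ge81\cdot2^{-8/3}>1$ on it. The velocity at $JZ$ is $(v+5p)/4$, so that
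\[
\widetilde G(Z):=G(JZ)=Y+z(v+5p)-E=v-\tfrac12v^2+5p-\tfrac72pv-5p^2-E .
\]
We first examine these formulas at $z_-=0$, where $v_-+p_-=1$ and $p_-<1/135$. By \eqref{eq:adiabat}, $Y-E\ge-v_-z$ on $\mathcal A$. Hence $G\ge(4v-v_-)z\ge v_-z$, and \eqref{eq:arc} holds. At $Z_-$ we have $\widetilde G=0$ and $d\widetilde G/dz=5p_->0$. So $\widetilde G>0$ at some interior point $Z_1$ of $\mathcal A$. Finally, $E=\frac12+\frac32p_-v_--\frac12p_-^2>\frac12$. At the endpoint $Z_2$, where $v=v_-/2$, we get
\[
\widetilde G(Z_2)<\tfrac38+5\cdot2^{5/3}p_--\tfrac12<\tfrac{16}{135}-\tfrac18<0 .
\]
By continuity, \eqref{eq:arc} and the inequalities $G(JZ_1)>0>G(JZ_2)$ persist for small $z_->0$. We fix such a value.

Along a subsonic adiabat, \eqref{eq:adiabat} gives $dG/dz=3v+4z\,dv/dz>0$. For $k=0$, the orbit of $JZ_2$ therefore has $z'\le G(JZ_2)<0$. It remains subsonic and enters $\{z<z_-\}$ at a finite $x$. By continuous dependence, a fixed neighborhood of $JZ_2$ is contained in $\cO$ for all small $k$.

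For $k=0$, the orbit of $JZ_1$ has $z'\ge G(JZ_1)>0$ and runs up to the sonic line. On its closure, $z>z_-$ and $W=\nu r\tau G>0$. Near this closure, orbits solve the equation $dz/d\mu=r^2f'(\mu)G/W$, which is regular up to $\mu=\mu_*$. So a fixed neighborhood of $JZ_1$ is disjoint from $\cO$ for all small $k$. Moreover, $W(\mu_*,\cdot)$ is analytic and, for small $k$, positive at the end of that orbit. Hence \eqref{eq:generic} holds.

Now let $Z$ move along $\cU_k$, with $k$ small. The state $JZ$ starts in $\cO$, is outside $\overline\cO$ when $Z$ is near $Z_1$, and is again in $\cO$ when $Z$ is near $Z_2$. So $\cU_k$ contains three distinct points $Z',Z'',Z'''$, in this order, such that
\[
JZ'\in\partial\cO,\qquad JZ''\in\partial\cO,\qquad JZ'''\in\cO .
\]
They satisfy $z>z_-$ and $\Sigma>\Sigma(Z_-)$, so the states $JZ'$, $JZ''$ and $Z'''$ are good. Follow $\cU_k$ and jump at $Z'$; or follow it and jump at $Z''$; or follow it up to $Z'''$ without jumping. In each case, Proposition~\ref{prop:cont} completes the solution to a connection. The three connections leave $\cU_k$ at different points, if at all, so no two are translates of each other.
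\end{proof}

\section{Reduction from radiation hydrodynamics to the scalar case}\label{sec:reduction}

We return to the physical variables. Given a shock wave, let $m$ and $\Pi$ be its fluxes of mass and momentum, so that $U=\Pi/m$. Write its flux of energy as $\Pi UE$. For a stationary solution with these end states, the first two equations of \eqref{eq:rhd} are the constraints
\[
\rho u=m,\qquad mu+p+P=\Pi .
\]
The positive states which satisfy them are parametrized by $(\mu,z)\in\Omega$ through
\begin{equation}\label{eq:param}
u=U\mu r,\qquad \rho=\frac{m}{U\mu r},\qquad RT=U^2r^2\tau,\qquad P=\Pi z .
\end{equation}
The two definitions of $M$ agree under this parametrization. Set
\begin{equation}\label{eq:coeff}
b=\frac{aU^8}{3R^4\Pi},\qquad \alpha=\frac{\sigma_tU}c,\qquad k=3\e\,\frac{c^2}{U^2}.
\end{equation}
The end states of the shock then correspond to equilibria $Z_\pm$ with $v_+<v_-$.

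\begin{lemma}\label{lem:reduction}
Formulas \eqref{eq:param} put the admissible profiles of the shock wave in one-to-one correspondence with the connections of \eqref{eq:scalar}.
\end{lemma}

\begin{proof}
The third equation of \eqref{eq:rhd} says that $\Pi U(Y+4vz)+q$ is constant. Hence $P_x$ has a limit at $-\infty$. This limit is zero, because $P$ converges. The constant is therefore $\Pi UE$, and the equation becomes $z'=\alpha G$. Subtracting the fourth equation from the third gives
\[
\bigl(u(\rho e+\tfrac12\rho u^2+p)\bigr)_x+uP_x=c\,\sigma_a(3P-aT^4).
\]
After division by $\Pi U$, this is \eqref{eq:Y}. In particular, $Y$ and $f(\mu)=Y/r^2$ are locally Lipschitz, and \eqref{eq:scalar} holds.

At a discontinuity, $\mu$ is thus replaced by $2\mu_*-\mu$. The velocity decreases exactly when the state on the left is supersonic. On an interval where $f(\mu)<f_*$, the existence of one-sided limits makes the discontinuities isolated, so $\sgn(\mu-\mu_*)$ is nonincreasing. Hence a profile gives a connection. Conversely, a connection has one-sided limits everywhere, since it is continuous at its sonic points, and the computations above can be reversed.
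\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:exist}]
Existence follows from Lemma~\ref{lem:reduction} and Theorem~\ref{theo:scalarex}. If the opacities are analytic, so is $W(\mu_*,\cdot)$. If also $M_+\ne1$, the zero of $H$ on the sonic line is not an equilibrium, so $W$ does not vanish there. Then \eqref{eq:generic} holds, and the connection can be taken piecewise smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:unique}]
All the states \eqref{eq:param} satisfy $\rho>m/U$ and $RT<U^2/4$. By \eqref{eq:coeff}, condition \eqref{eq:size} gives $k\ge3\lambda^2$. Moreover,
\[
r\,\partial_z\log k=\ell_\rho-2\ell_T,\qquad
\mu_*\,\partial_\mu\log k\big|_{\mu=\mu_*}=-\ell_\rho-(\gamma-1)\ell_T .
\]
So \eqref{eq:hypk} holds, and Theorem~\ref{theo:scalarun} applies. Since $\mu$ decreases and $z$ increases, \eqref{eq:param} shows that $M$ decreases and that $\rho$ and $P$ increase.
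\end{proof}

The bound on $U$ used in Remark~\ref{rem:range} comes from Lemma~\ref{lem:eq}(ii). If $\gamma\ge4/3$, then $n\le3$, so in dimensionless variables $\chi\ge p+(p+4z)/3>1-v$. Hence $u_-/U=v_->1/2$.

\begin{proof}[Proof of Theorem~\ref{theo:counter}]
The state $Z_-$ determines the two numbers $M_-$ and $P_-/p_-$, and is determined by them. For given values of these numbers, any $U>0$ is obtained by choosing first $T_-$ and then $\rho_-$. The second equilibrium provides the downstream state of a shock wave. By \eqref{eq:coeff}, $k$ is small exactly when $\e c^2/U^2$ is small. Assertions (i) and (ii) now follow from Lemma~\ref{lem:reduction}, together with Propositions~\ref{prop:nonmono} and \ref{prop:three}.
\end{proof}

\end{document}
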